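# A short proof of Blanchard's subtriviality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchard proved that every unital separable continuous field of nuclear C\*-algebras over a compact metrizable space $X$ embeds in $C(X,\mathcal O_2)$ as the range of a $C(X)$-linear conditional expectation. We give a direct proof that uses no K-theory, KK-theory, extension theory or absorption theorem. It does not assume Kirchberg's embedding theorem, whose nuclear case it reproves. The main step is an explicit isometry whose defect projection makes a completely positive approximation almost multiplicative.

## 1. Introduction

Let $X$ be a compact metrizable space. Let $A$ be a unital C\*-algebra containing $C(X)$ as a unital central subalgebra. The *fibre* $A_x$ is the quotient of $A$ by the ideal generated by the functions vanishing at $x$, and $a_x$ denotes the image of $a\in A$. The algebra $A$ is a *continuous field* if every function $x\mapsto\|a_x\|$ is continuous.

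**Theorem** (Blanchard [3, Theorem 3.2]). *If $A$ is separable, the following are equivalent.*

1. *$A$ is a continuous field of nuclear C\*-algebras over $X$.*
2. *There are a unital injective $C(X)$-linear $\ast$-homomorphism $\alpha:A\to C(X,\mathcal O_2)$ and a unital $C(X)$-linear completely positive map $E:C(X,\mathcal O_2)\to A$ with $E\circ\alpha=\mathrm{id}_A$.*

### Previous proofs

When $X$ is a point, this is a theorem of Kirchberg [9]. The standard proof of the embedding in that case, by Kirchberg and Phillips [10], uses quasidiagonality of cones and a crossed product by $\mathbb Z$.

Blanchard's proof starts from Kirchberg's theorem. It writes $A$ as a quotient of a subalgebra of $C(X,\mathcal O_2)$ and splits a stabilization of this extension. The splitting requires Bauval's theorem [1], a $C(X)$-linear lifting theorem, homotopy invariance of $\mathrm{Ext}(X;-,-)^{-1}$ via $\mathcal RKK$-theory, and a $C(X)$-linear Weyl–von Neumann theorem. A K-theory argument then makes the embedding unital.

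There are two other routes to $\alpha$. Kirchberg and Phillips [11] start from embeddings of the fibres and treat a restricted class of spaces, including compact manifolds and finite CW complexes. For general $X$ one can use Kirchberg's ideal-related embedding theorem. Gabe [8] gave a simpler proof of that theorem, based on classifying maps by ideal lattices and working in sequence algebras. Neither of these embedding statements supplies $E$.

### What is new

The contribution is the proof, which treats all $X$ at once, including a point. It has two steps.

* Proposition 4 constructs an almost multiplicative map with an approximate left inverse, directly from a completely positive approximation. To my knowledge this construction is new even when $X$ is a point.
* Proposition 5 improves such a pair by a small perturbation. Iterating gives $\alpha$ and $E$ together.

The three preliminary lemmas are versions of known facts, and we prove them in full. We use no result of [1], [3] or [8]–[11]. Kirchberg's separate theorem on exact fields, in the appendix to [3], is not treated here.

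### What is assumed

We use nuclearity of $\mathcal O_2$ and two facts due to Elliott and Rørdam [13, §§5.1–5.2]. Their proofs are independent of the embedding theorem.

* **(O1)** $\mathcal O_2^{\otimes m}\cong\mathcal O_2$ for $1\le m\le\infty$.
* **(O2)** There are unitaries $u_n\in\mathcal O_2\otimes\mathcal O_2$ with $u_n^*(1\otimes d)u_n\to d\otimes1$ for all $d\in\mathcal O_2$.

The other tools are textbook material [5, Chapter 1], [12, Chapters 5–6]. They are Arveson's extension theorem, multiplicative domains, the Stinespring construction for Hilbert modules, and the following facts.

* A linear map $\theta:M_n\to C$ is completely positive if and only if $[\theta(e_{ij})]\ge0$. A linear map $\theta:C\to M_n$ is completely positive if and only if $[c_{ij}]\mapsto\sum_{i,j}\theta(c_{ij})_{ij}$ is a positive functional on $M_n(C)$.
* The convex hull of an approximate unit of an ideal contains a quasicentral approximate unit.
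* Stabilization: $\mathcal E\oplus\ell^2(C)\cong\ell^2(C)$ for every countably generated Hilbert $C$-module $\mathcal E$.

## 2. Conventions and the easy implication

We write $b\approx_\varepsilon c$ for $\|b-c\|\le\varepsilon$. An **$X$-map** is a unital completely positive $C(X)$-linear map. It is contractive and induces unital completely positive maps on the fibres.

Recall that $\|a\|=\sup_x\|a_x\|$, so positivity and norm estimates can be checked fibrewise. Each $A_x$ is nonzero, because evaluation at $x$ extends to a state of $A$ that factors through $A_x$.

**Proof of (2)⇒(1).** On each fibre, $E_x\alpha_x=\mathrm{id}$. Thus the identity of $A_x$ factors through the nuclear algebra $\mathcal O_2$, and $A_x$ is nuclear. The same reasoning shows that $A$ is nuclear. Moreover $\|a_x\|=\|\alpha(a)(x)\|$ is continuous in $x$. ∎

From now on assume (1). Put
$$
B=C(X,\mathcal O_2^{\otimes\infty}),\qquad B_m=C(X,\mathcal O_2^{\otimes m}),\qquad B_{\rm fin}=\bigcup_m B_m .
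$$
Then $B_{\rm fin}$ is dense in $B$. By (O1) it suffices to prove (2) with $B$ in place of $C(X,\mathcal O_2)$.

For each $n$, the algebra $\mathcal O_2$ contains isometries $t_1,\dots,t_n$ with $\sum_i t_it_i^*=1$. The $t_it_j^*$ are matrix units, so every finite-dimensional C\*-algebra embeds unitally in $\mathcal O_2$.

We call such a family of isometries **fresh** when it is placed in a tensor factor beyond all those used so far. It then commutes exactly with $B_1$ and with the finitely many elements of $B_{\rm fin}$ already under consideration.

## 3. Three lemmas

The first lemma is a form of Bauval's theorem [1]. The extension of states in its proof goes back to Blanchard [4]. This is the only place where hypothesis (1) is used.

**Lemma 1.** *For every finite $F\subset A$ and $\varepsilon>0$ there are $X$-maps $\sigma:A\to B_1$ and $\tau:B\to A$ with $\tau\sigma(a)\approx_\varepsilon a$ for $a\in F$.*

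*Proof.* **Extending states.** The algebra $C=M_n(A)$ is again a continuous field. Indeed, if $y_j\to y$, continuity of $A$ gives an injective $\ast$-homomorphism $A_y\to\prod_jA_{y_j}/\bigoplus_jA_{y_j}$. It is completely isometric, so $\|c_y\|=\limsup_j\|c_{y_j}\|$ for $c\in C$ and every such sequence.

We claim that every state $\omega$ of $C_x$ is the fibre at $x$ of an $X$-map $\Omega:C\to C(X)$.

Let $(c_k)_{k\ge1}$ be dense in the self-adjoint unit ball of $C$. The affine map $\rho\mapsto(2^{-k}\rho(c_k))_k$ identifies the state space of $C$ homeomorphically with a compact convex subset of real $\ell^2$. Let $K_y$ be the nonempty compact convex set of states that factor through $C_y$. For $\lambda$ in the unit ball of $\ell^2$, put $c^\lambda=\sum_k2^{-k}\lambda_kc_k$. The support function of $K_y$ is
$$
\max_{\rho\in K_y}\langle\lambda,\rho\rangle=\|(1+c^\lambda)_y\|-1 .
$$
The elements $c^\lambda$ form a totally bounded set, so this is continuous in $y$, uniformly in $\lambda$. Equivalently, $y\mapsto K_y$ is continuous in the Hausdorff metric.

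Let $\omega_y$ be the unique point of $K_y$ nearest to $\omega$. If $y_j\to y$, every cluster point of $(\omega_{y_j})$ lies in $K_y$ and minimizes the distance to $\omega$. Hence $y\mapsto\omega_y$ is continuous, and $\Omega(c)(y)=\omega_y(c)$ proves the claim.

**Factoring near a point.** Fix $x$. By nuclearity there are unital completely positive maps $\sigma_0:A_x\to M_n$ and $\tau_0:M_n\to A_x$ with $\|\tau_0\sigma_0(a_x)-a_x\|<\varepsilon$ for $a\in F$.

Apply the claim to $\omega([a_{ij}])=\frac1n\sum_{i,j}\sigma_0(a_{ij})_{ij}$. Then $a\mapsto n[\Omega(e_{ij}\otimes a)]_{ij}$ is a completely positive $C(X)$-linear map $A\to C(X,M_n)$ with fibre $\sigma_0$ at $x$. A positive lift of $[\tau_0(e_{ij})]$ to $M_n(A)$ defines a completely positive $C(X)$-linear map $C(X,M_n)\to A$ with fibre $\tau_0$ at $x$.

Each of these two maps $\theta$ can be made unital without changing its fibre at $x$. Replace it by
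$$
g\,\theta(\cdot)\,g+\Lambda(\cdot)\bigl(1-g\theta(1)g\bigr),\qquad g=\max(1,\theta(1))^{-1/2}.
$$
Here $\Lambda$ is the $C(X)$-valued map $a\mapsto\Omega(1\otimes a)$ in the first case and the normalized trace in the second. The composition of the two resulting $X$-maps is within $\varepsilon$ of the identity on $F$ in all fibres near $x$.

**Patching.** By compactness there are finitely many such pairs $(\sigma_i,\tau_i)$, with matrix sizes $n_i$, whose neighbourhoods cover $X$. Take a subordinate partition of unity $(f_i)$. Embed $\bigoplus_iM_{n_i}$ unitally in the first factor $\mathcal O_2$. By Arveson's theorem, its coordinate projections extend to unital completely positive maps $Q_i:\mathcal O_2^{\otimes\infty}\to M_{n_i}$. Take $\sigma=\bigoplus_i\sigma_i$ and $\tau(b)=\sum_if_i\,\tau_i(Q_i\circ b)$. ∎

The second lemma is a version of an approximation result of Kirchberg; compare [10, Proposition 1.7] and [3, Corollary 2.3]. Our proof adapts the flip argument of Effros and Rosenberg [6].

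**Lemma 2.** *Let $T:B\to B$ be an $X$-map, $G\subset B$ finite and $\varepsilon>0$. There is an isometry $v\in B_{\rm fin}$ with $v^*bv\approx_\varepsilon T(b)$ for $b\in G$.*

*Proof.* Both $T$ and $b\mapsto v^*bv$ are $C(X)$-linear contractions. So we may assume that $1\in G$ and that $G$ consists of contractions in the algebra of constant functions $D=\mathcal O_2^{\otimes m}$. The slice maps $B\to B_m$, given by a state on the remaining factors, converge pointwise to the identity. Enlarging $m$ and composing with one of them, we may also assume $T(D)\subset B_m$. Identify $B_{2m}$ with $B_m\otimes D$, which contains $D\otimes D$.

Let $0<\delta<1/4$. By (O1) and (O2) there is a unitary $u\in D\otimes D$ with $u^*(1\otimes d)u\approx_\delta d\otimes1$ for $d\in G$. Choose a contraction $u_0=\sum_{i=1}^ny_i\otimes z_i$ with $u_0\approx_\delta u$. The matrix $[T(y_i^*y_j)]$ is positive, so $T(y_i^*y_j)=\sum_{k=1}^nb_{ki}^*b_{kj}$ with $b_{kj}\in B_m$. Put $c_k=\sum_jb_{kj}\otimes z_j$. For $d\in G$,
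$$
\sum_kc_k^*(1\otimes d)c_k=(T\otimes\mathrm{id})\bigl(u_0^*(1\otimes d)u_0\bigr)\approx_{3\delta}T(d)\otimes1 .
$$
The equality for $d=1$ also shows that $\sum_kc_k^*c_k\le1$.

Take fresh $t_1,\dots,t_n$ and put $c=\sum_kt_ku^*c_k$. This is a contraction, and
$$
c^*dc=\sum_kc_k^*\,u(d\otimes1)u^*\,c_k\approx_{4\delta}T(d)\qquad(d\in G).
$$
In particular $c^*c\approx_{4\delta}1$, so $v=c(c^*c)^{-1/2}$ is an isometry in $B_{\rm fin}$ with $v\approx_{4\delta}c$. Thus $v^*dv\approx_{12\delta}T(d)$, and $\delta$ was arbitrary. ∎

The third lemma is an explicit Schröder–Bernstein argument; compare [10, Lemma 1.12].

**Lemma 3.** *Let $q\in B_{\rm fin}$ be a projection and $y,w\in B_{\rm fin}$ isometries with $qy=y$. Put $e=wqw^*$ and $f=yy^*$, and let $s_1,s_2$ be fresh. Then*
$$
u=ys_1(1-e+es_2^*)+(q-f+fs_2)s_1^*w^* \tag{3.1}
$$
*satisfies $u^*u=1$ and $uu^*=q$.*

*Proof.* Consider the rows
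$$
Y=(\,ys_1,\ \ q-f+fs_2\,),\qquad Z=(\,1-e+es_2,\ \ wqs_1\,).
$$
The $s_i$ commute with $q,y,w$ and their adjoints, so the Cuntz relations give
$$
Y^*Y=Z^*Z=\mathrm{diag}(1,q),\qquad YY^*=q,\qquad ZZ^*=1 .
$$
Since $u=YZ^*$, the result follows. ∎

## 4. Almost multiplicative retractions

A **test set** is a finite set $F=F^*$ of unitaries in $A$. An **$(F,\varepsilon)$-retraction** is a pair of $X$-maps $\varphi:A\to B$ and $E:B\to A$ such that $\varphi(A)\subset B_{\rm fin}$ and
$$
\varphi(a)^*\varphi(a)\approx_\varepsilon1,\qquad E\varphi(a)\approx_\varepsilon a\qquad(a\in F).
$$

Lemma 1 gives the second condition. To obtain the first, we dilate $\sigma$ to a representation $\pi$ on $\ell^2(B)$ and look for an almost commuting projection supported on finitely many coordinates.

A quasicentral approximate unit provides only a positive contraction $h$. However, $\sigma$ is almost left invertible, so the part of $\pi$ seen by $h$ can be moved into the first coordinate, where $h=1$. The operator $z$ that does this is a scaling element in the sense of Blackadar and Cuntz [2]. Their formula $z+(1-z^*z)^{1/2}$ turns it into an isometry, whose defect projection is the one we need.

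**Proposition 4.** *An $(F,\varepsilon)$-retraction exists for every test set $F$ and every $\varepsilon>0$.*

*Proof.* Let $\delta=\min(1,\varepsilon/64)$. Take $\sigma,\tau$ from Lemma 1 with $\tau\sigma(a)\approx_\delta a$ for $a\in F$.

**The dilation.** The Stinespring module $\mathcal E=A\otimes_\sigma B_1$ is countably generated. Its vector $\xi=1\otimes1$ satisfies $\langle\xi,a\xi\rangle=\sigma(a)$. The left action of $A$ is $C(X)$-linear because $\sigma$ is.

Since $\langle\xi,\xi\rangle=1$, we have $\mathcal E=\xi B_1\oplus\mathcal E'$ with $\xi B_1\cong B_1$. In the countable direct sum $\mathcal E^\infty$, the complement of the first copy of $\xi B_1$ is $\ell^2(B_1)\oplus(\mathcal E')^\infty\cong\ell^2(B_1)$. Hence $\mathcal E^\infty\cong\ell^2(B_1)$, with $\xi$ as first basis vector.

Tensoring with the remaining factors $\mathcal O_2$, we obtain a unital $C(X)$-linear $\ast$-homomorphism $\pi:A\to\mathcal L(\ell^2(B))$ with matrix entries in $B_1$. It satisfies
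$$
V^*\pi(a)V=\sigma(a),
$$
where $V:B\to\ell^2(B)$ is the inclusion of the first coordinate. We identify $\mathcal L(B)$ with $B$.

**The cutoff.** The projections $P_n$ onto the first $n\ge1$ coordinates form an approximate unit of $\mathcal K(\ell^2(B))$. By quasicentrality and polynomial approximation of square roots, there is $h\ge0$ such that $h^2$ is a convex combination of $P_1,\dots,P_n$ for some $n$ and, with $k=(1-h^2)^{1/2}$,
$$
\|[\pi(a),h]\|\le\delta,\qquad\|[\pi(a),k]\|\le\delta\qquad(a\in F).
$$
Note that $kV=0$ and $h=hP_n$.

**The scaling element.** Take fresh $t_1,\dots,t_n$ and define $W:B\to\ell^2(B)$ by $Wb=(t_1^*b,\dots,t_n^*b,0,\dots)$. Then $W^*W=1$ and $WW^*=P_n$. Apply Lemma 2 to the $X$-map $b\mapsto W^*\pi(\tau(b))W$, the set $\sigma(F)$ and the tolerance $\delta$. It gives an isometry $v\in B_{\rm fin}$ with
$$
v^*\sigma(a)v\approx_{2\delta}W^*\pi(a)W\qquad(a\in F).
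$$
Take fresh $s_1,s_2$ and put
$$
z=Vs_2vW^*h,\qquad S=z+k,\qquad p=1-SS^* .
$$
Then
$$
z^*z=h^2,\qquad kz=0,\qquad z^*\pi(a)z\approx_{2\delta}h\pi(a)h\quad(a\in F). \tag{4.1}
$$
The first two relations give $S^*S=h^2+k^2=1$, so $p$ is a projection. It has three properties.

*(i) $p\le P_n$.* This holds because $S(1-P_n)=1-P_n$.

*(ii) $pVs_1=Vs_1$.* This holds because $S^*Vs_1=hWv^*s_2^*s_1+kVs_1=0$.

*(iii) $\|[\pi(a),p]\|\le8\sqrt\delta$ for $a\in F$.* To see this, write $\bar a=\pi(a)$. Since $\bar a$ is unitary,
$$
[\bar a,z]^*[\bar a,z]=z^*z+\bar a^*(z^*z)\bar a-2\operatorname{Re}\bigl(\bar a^*(z^*\bar az)\bigr).
$$
The same identity holds with $h$ in place of $z$, and by (4.1) the two right-hand sides differ by at most $4\delta$. Hence $\|[\bar a,z]\|^2\le\delta^2+4\delta$, and so $\|[\bar a,S]\|\le4\sqrt\delta$. As $F=F^*$, the same bound holds for $S^*$. This proves (iii).

**The compression.** By (i) and (ii), $q=W^*pW$ is a projection, $y=W^*Vs_1$ is an isometry, and $qy=y$. Both lie in $B_{\rm fin}$. Lemma 3, with $w=1$, gives an isometry $u\in B_{\rm fin}$ with $uu^*=q$. Put $U=Wu$ and $r=u^*y$. These are isometries with
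$$
UU^*=p,\qquad Ur=Vs_1 .
$$
Define $X$-maps
$$
\varphi(a)=U^*\pi(a)U\in B_{\rm fin},\qquad E(b)=\tau(r^*br).
$$
For $a\in F$ we have $E\varphi(a)=\tau(s_1^*\sigma(a)s_1)=\tau\sigma(a)\approx_\delta a$. Finally, by (iii),
$$
\|1-\varphi(a)^*\varphi(a)\|=\|(1-p)\pi(a)U\|^2\le\|[\pi(a),p]\|^2\le64\delta\le\varepsilon .\qquad∎
$$

## 5. Passing to the limit

**Proposition 5.** *Let $(\varphi,E)$ be an $(F,\varepsilon)$-retraction and let $G\subset B_{\rm fin}$ be finite. For every test set $F'$ and every $\varepsilon'>0$ there is an $(F',\varepsilon')$-retraction $(\varphi',E')$ with*
$$
\varphi'(a)\approx_{40\sqrt\varepsilon}\varphi(a)\quad(a\in F),\qquad E'(b)\approx_{2\varepsilon}E(b)\quad(b\in G).
$$

*Proof.* By Proposition 4 there is an $(F\cup F',\min(\varepsilon,\varepsilon'))$-retraction $(\psi,R)$. Each $E(b)$ is a linear combination of unitaries. By using a larger test set and a smaller tolerance, we can therefore also arrange that
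$$
R\psi(E(b))\approx_\varepsilon E(b)\qquad(b\in G).
$$
Apply Lemma 2 to $\psi E$ and to $\varphi R$. This gives isometries $v,w\in B_{\rm fin}$ with
$$
v^*bv\approx_\varepsilon\psi E(b)\quad(b\in G\cup\varphi(F)),\qquad w^*bw\approx_\varepsilon\varphi R(b)\quad(b\in\psi(F)).
$$

For $a\in F$, the contractions $b=\varphi(a)$ and $c=\psi(a)$ satisfy $v^*bv\approx_{2\varepsilon}c$. Therefore
$$
(bv-vc)^*(bv-vc)\le1+c^*c-2\operatorname{Re}(c^*v^*bv)\le1-c^*c+4\varepsilon\le5\varepsilon .
$$
The same argument applies to $w$, with $\varphi$ and $\psi$ exchanged. With $\eta=\sqrt{5\varepsilon}$, we obtain
$$
\varphi(a)v\approx_\eta v\psi(a),\qquad\psi(a)w\approx_\eta w\varphi(a)\qquad(a\in F). \tag{5.1}
$$

Take fresh $t_1,t_2$ and put $v_1=vt_1$, $y=vt_2$ and $q=1-v_1v_1^*$. Then $qy=y$. Let $v_2$ be the isometry (3.1) built from $q,y,w$, so that
$$
v_1v_1^*+v_2v_2^*=1 .
$$

We estimate how well $v_1$ and $v_2$ intertwine $\psi$ with $\varphi$. Errors in relations such as (5.1) add under sums and under products of contractions. Taking adjoints reverses the direction and preserves the error, since $F=F^*$. Fresh isometries contribute no error. Thus:

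* $v_1$, $y$ and $w^*$ intertwine $\psi$ with $\varphi$ on $F$ up to $\eta$;
* $q$ and $f=yy^*$ commute with $\varphi(F)$ up to $2\eta$;
* $e=wqw^*$ commutes with $\psi(F)$ up to $4\eta$.

The bracketed factors in (3.1) are partial isometries, so its two summands have errors at most $9\eta$ and $7\eta$. Hence
$$
\varphi(a)v_1\approx_\eta v_1\psi(a),\qquad\varphi(a)v_2\approx_{16\eta}v_2\psi(a)\qquad(a\in F).
$$

Define $X$-maps
$$
\varphi'(a)=v_1\psi(a)v_1^*+v_2\psi(a)v_2^*,\qquad E'(b)=R(v_1^*bv_1).
$$
Then $E'\varphi'=R\psi$ and $\|1-\varphi'(a)^*\varphi'(a)\|=\|1-\psi(a)^*\psi(a)\|$. So $(\varphi',E')$ is an $(F',\varepsilon')$-retraction. For $a\in F$,
$$
\|\varphi(a)-\varphi'(a)\|=\Bigl\|\sum_{i=1}^2\bigl(\varphi(a)v_i-v_i\psi(a)\bigr)v_i^*\Bigr\|\le17\eta\le40\sqrt\varepsilon .
$$
For $b\in G$, freshness of $t_1$ gives
$$
E'(b)=R(v^*bv)\approx_\varepsilon R\psi E(b)\approx_\varepsilon E(b).\qquad∎
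$$

**Proof of (1)⇒(2).** Choose increasing test sets $F_n$ whose union is dense in the unitary group of $A$. Choose increasing finite sets $G_n\subset B_{\rm fin}$ whose union is dense in $B$. Propositions 4 and 5 give $(F_n,4^{-n})$-retractions $(\varphi_n,E_n)$ with
$$
\|\varphi_{n+1}(a)-\varphi_n(a)\|\le40\cdot2^{-n}\quad(a\in F_n),\qquad
\|E_{n+1}(b)-E_n(b)\|\le2\cdot4^{-n}\quad(b\in G_n).
$$
Both sequences consist of contractions and converge on sets with dense span. They therefore converge pointwise to $X$-maps $\alpha:A\to B$ and $E:B\to A$.

For $a\in\bigcup_nF_n$, and hence for every unitary $a\in A$, passing to the limit gives
$$
E\alpha(a)=a,\qquad\alpha(a)^*\alpha(a)=1 .
$$
Applying the second identity to $a^*$ shows that $\alpha(a)$ is unitary. So every unitary of $A$ lies in the multiplicative domain of $\alpha$, and $\alpha$ is a $\ast$-homomorphism. The first identity gives $E\alpha=\mathrm{id}_A$, so $\alpha$ is injective. ∎

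The last argument is a one-sided approximate intertwining in the manner of Elliott [7], applied to both maps at once.
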